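# Noisy Computing of Order Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ totally ordered items and a set $\mathcal K$ of ranks, multiple selection asks for the item of each rank in $\mathcal K$. We study this problem when the items are accessed through pairwise comparisons, each answered wrongly with a fixed, known probability $p\in(0,1/2)$. For every $\mathcal K$ and every error probability $\delta=o(1)$, we prove that the optimal expected number of comparisons is
$$(1\pm o(1))\left(\frac{\sum_j n_j\log\frac n{n_j}}{D_{\mathsf{KL}}(p\|\frac12)}+\frac{n\log\frac m\delta}{D_{\mathsf{KL}}(p\|1-p)}\right),$$
where $n_1,n_2,\dots$ are the sizes of the blocks into which $\mathcal K$ cuts the ranks, and $m\triangleq n-\max_j n_j$. For a single rank $k$, the first term is negligible and $m=\min\{k,n-k+1\}$. This determines the leading constant of noisy selection, an open problem of Gu, Li and Xu. Earlier work had determined the constant for finding the maximum and for sorting.

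## I. Introduction

Medians, quantiles and shortlists often have to be computed from unreliable comparisons. The standard model is due to Feige et al. (1994). There are $n$ items, and item $i$ has rank $\pi(i)$ for an unknown permutation $\pi$. An algorithm adaptively chooses pairs of items and asks which is smaller. Each answer is flipped independently with a known probability $p\in(0,1/2)$, and questions may be repeated. The output must be correct with probability at least $1-\delta$ for every $\pi$. The cost is the expected number of comparisons on the worst $\pi$.

We study two tasks, both specified by a nonempty set $\mathcal K\subseteq[n]$.

- $\mathsf{SEL}_{\mathcal K}$: for each $k\in\mathcal K$, output the item of rank $k$.
- $\mathsf{PART}_{\mathcal K}$: for each $k\in\mathcal K$, output the unordered set of the $k$ smallest items. Here we require $n\notin\mathcal K$.

The set $\mathcal K$ and the error probability $\delta>0$ may depend on $n$, and $p$ is fixed.

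For a single rank $k$, Feige et al. (1994) showed that selection costs $\Theta(n\log(\min\{k,n-k+1\}/\delta))$. Gu, Li and Xu (2025, Open Problem 2) asked for the exact leading constant when $\delta=o(1)$. We answer this question, and we do so for every set of ranks.

To state the answer, divide $[n]$ into *blocks*. Each element of $\mathcal K$ is a block by itself, and each maximal run of ranks outside $\mathcal K$ is a block. Let $n_1,n_2,\dots$ be the block sizes, and put
$$B\triangleq\sum_j n_j\log\frac n{n_j},\qquad m\triangleq n-\max_j n_j,\qquad C\triangleq D_{\mathsf{KL}}(p\|\tfrac12),\qquad D\triangleq D_{\mathsf{KL}}(p\|1-p).$$
Thus $C$ is the capacity of the binary symmetric channel. We prove that both tasks cost
$$(1\pm o(1))\left(\frac BC+\frac{n\log\frac m\delta}{D}\right).\tag{1}$$
The first term pays for locating the items approximately. The second pays for confirming that none lies on the wrong side of a requested rank.

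For a numerical example, take $p=1/3$ and $\delta=1/\log n$. Finding the median by optimal noisy sorting (Gu and Xu, 2023) takes about $21.99\,n\log n$ comparisons. By (1), the optimum for the median is about $4.33\,n\log n$, and the optimum for $\sqrt n$ evenly spaced quantiles is about $13.16\,n\log n$.

### A. Related Work

Without noise, the complexity of multiple selection is $B/\log 2$ up to an error of $o(B)+O(n)$ (Dobkin and Munro, 1981; Kaligosi et al., 2005). With noise, Feige et al. (1994) found the optimal order for searching, sorting and selection, and Braverman, Mao and Weinberg (2016) studied selection and partition in few rounds.

Sharp constants are known for noisy binary search (Burnashev and Zigangirov, 1974; Gu and Xu, 2023), sorting (Gu and Xu, 2023) and the maximum (Zhu et al., 2023). The last two are the cases $\mathcal K=[n]$ and $\mathcal K=\{n\}$ of (1). For noisy readings of individual bits, Wang, Ghaddar, Zhu and Wang (2024) found the constant for the threshold-$k$ function when $k=o(n)$. Gu, Li and Xu (2025) extended this to all $k$, and later gave a lower bound for general Boolean functions (Gu, Li and Xu, 2026).

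Our converse carries the key idea of Wang et al. (2024) over to comparisons. Refining an argument of Feige et al. (1994), they let a genie hide a single one among the bits whose responses look typical of zeros. They observe that such a hiding place need only exist with probability $\omega(\delta)$. Our algorithms also follow their plan of reducing the problem until an order-optimal routine can finish it at negligible cost. Other borrowed ideas are credited where they are used.

### B. Notation

Logarithms are natural, $[n]\triangleq\{1,\dots,n\}$, and $L\triangleq\log(m/\delta)$. Note that $L\to\infty$. We write $D_{\mathsf{KL}}(a\|b)$ for the divergence between Bernoulli distributions, $\mathsf H$ for entropy and $\mathsf I$ for mutual information. The length of a real interval $\mathcal S$ is $|\mathcal S|$. An algorithm makes $M$ comparisons. Its *transcript* $T$ consists of its random seed, its questions and the answers. Constants in $O(\cdot)$ depend only on $p$.

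## II. Main Results

**Theorem 1 (Converse).** *Suppose $\delta=o(1)$. Every algorithm that solves $\mathsf{SEL}_{\mathcal K}$ or $\mathsf{PART}_{\mathcal K}$ with worst-case error probability at most $\delta$ satisfies, for uniformly random $\pi$,*
$$\mathsf E[M]\ge(1-o(1))\left(\frac BC+\frac{nL}D\right).$$

Section III outlines the argument, and Appendix A contains the proof.

**Theorem 2 (Achievability).** *Suppose $\delta=o(1)$. There is an algorithm that solves both tasks with worst-case error probability at most $\delta$ and satisfies, for every $\pi$,*
$$\mathsf E[M\mid\pi]\le(1+o(1))\left(\frac BC+\frac{nL}D\right).$$

The algorithm is given in Section IV and analyzed in Appendix B.

There are at most $2|\mathcal K|+1$ blocks, so $B\le n\log(2|\mathcal K|+1)$. This gives the first two corollaries.

**Corollary 1 (Selection).** *For every $k\in[n]$ and $\delta=o(1)$, the optimal expected number of comparisons for finding the item of rank $k$ is*
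$$(1\pm o(1))\,\frac{n\log(\min\{k,n-k+1\}/\delta)}{(1-2p)\log\frac{1-p}p}.$$

**Corollary 2 (Few ranks).** *If $\delta=o(1)$ and $\log|\mathcal K|=o(L)$, both tasks cost $(1\pm o(1))nL/D$.*

To first order, finding both the minimum and the maximum therefore costs no more than finding one of them. Likewise, any $n^{o(1)}$ order statistics can be found for the price of the median.

**Corollary 3 (Many ranks).** *Fix $\beta\in(0,1]$, and suppose $\delta=o(1)$ and $\delta=n^{-o(1)}$. If $\mathcal K$ consists of $\lceil n^\beta\rceil$ evenly spaced ranks, or of the $\lceil\beta n\rceil$ smallest ranks, then $\mathsf{SEL}_{\mathcal K}$ costs $(1\pm o(1))(\beta/C+1/D)\,n\log n$.*

In both cases $B=\beta n\log n\pm O(n)$ and $L\sim\log n$. The endpoint $\beta=1$ is the sorting theorem of Gu and Xu (2023).

## III. Main Idea in the Proof of the Lower Bound

### A. Regime $m\le n/\log n$

Here $B=O(n)$, and one requested rank already forces the whole cost. We describe the argument for $N$ items, since it will later be applied to subproblems.

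***Sensitive functions.*** Let $k\in[N-1]$. Call a function $f$ of the order *$k$-sensitive* if it changes whenever one item is moved from a rank at most $k$ to a rank above $k$, or conversely, while the other items keep their relative order. The set of the $k$ smallest items is $k$-sensitive. So are the item of rank $k$ and the item of rank $k+1$. We allow an algorithm for $f$ to abstain, which counts as neither a correct nor a wrong answer.

***Hiding one item.*** Generate the order from independent uniform values $\mathbf X=(X_1,\dots,X_N)$ in $[0,1]$. Fix disjoint intervals $\mathcal S,\mathcal T\subset[0,1]$ of positive length. Independently of the run, pick a uniform item $J$ and a uniform point $U\in\mathcal T$. Let $\mathbf X'$ be $\mathbf X$ with $X_J$ replaced by $U$. The evidence against this move is
$$\Lambda\triangleq\log\frac{P(T\mid\mathbf X)}{P(T\mid\mathbf X')},$$
where $P(T\mid\mathbf x)$ has a factor $1-p$ for each answer that agrees with $\mathbf x$ and a factor $p$ for each other answer.

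**Lemma 1.** *Suppose an algorithm for a $k$-sensitive function has $\mathsf E[M]<\infty$ and answers wrongly with probability at most $\gamma$. Let $\mathcal G$ be the event that it answers correctly and that the $k$th and $(k+1)$st smallest values lie strictly between $\mathcal S$ and $\mathcal T$. For $\theta>0$, let*
$$\mathcal W\triangleq\Big\{X_J\in\mathcal S,\ \Lambda\le\log\frac{N|\mathcal T|}\theta\Big\}.$$
*Then*
$$\mathsf P(\mathcal W\cap\mathcal G)^2\le\gamma\left(1+\frac{2+2\,\mathsf E[M]/N}\theta\right).$$

For $k\le N/2$, we take $|\mathcal T|$ of order $k/N$ and $\theta$ somewhat larger than $\gamma$. The lemma then says that almost every item in $\mathcal S$ needs about $\log(k/\gamma)$ units of evidence. A two-point argument would give only $\log(1/\gamma)$.

***What replaces the bins?*** Wang et al. (2024) first read every bit a fixed number of times and place the bits in bins according to the responses. We cannot do this, because the meaning of a comparison depends on the unknown position of the other item. Instead, we give each item of $\mathcal T$ a weight in $[0,1]$ that measures how well it passes for an item of $\mathcal S$, in the spirit of the reweighting of Gu, Li and Xu (2025). The total weight takes the place of the number of ones in the typical bins. The weights are dependent, but moving an item changes only its own weight and those of the items compared with it.

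***Why is no factor of two lost?*** A comparison can supply $D$ units of expected evidence against moving its larger item down, and $D$ units against moving its smaller item up. We move every item towards rank $k$ and only slightly past it. Each comparison then counts for at most one of its two items.

### B. Regime $m>n/\log n$

We cut the ranks into intervals called *zones*, each containing a requested rank. A comparison is *internal* if its two items lie in the same zone, and *external* otherwise.

***Internal comparisons.*** Once the zone of every item is revealed, the zones pose independent problems that share the error budget $\delta$. Applying the single-rank bound to each gives about $nL/D$ internal comparisons. Abstention lets us divide the budget, as in the direct sum theorems of Molinaro, Woodruff and Yaroslavtsev (2013) and Blais and Brody (2019).

***External comparisons.*** The output may contain far fewer than $B$ nats. Nevertheless, we show that the internal comparisons must connect almost all items of each zone. Finding such connections essentially reveals the zones, and this takes about $B/C$ external comparisons. Gu and Xu (2023) used a similar division of the comparisons, and a similar information count, for sorting.

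## IV. Main Idea in the Proof of the Upper Bound

We use four known subroutines.

**Lemma 2.** *For $\gamma\in(0,1/2)$, each of the following can be done with error probability at most $\gamma$.*

1. *(Gu and Xu, 2023, Lemma 13.) Check orders two items using at most $\log(1/\gamma)/D+O(1)$ comparisons in expectation.*
2. *(Feige et al., 1994.) Sort orders $N$ items using $O(N\log(N/\gamma))$ comparisons. Min finds their minimum using $O(N\log(1/\gamma))$ comparisons. Search locates an item in a sorted list of $N$ items using $O(\log(N/\gamma))$ comparisons. These bounds hold on every run.*

### A. Regime $m\le n/\log n$

Suppose $a$ ranks lie below the largest block and $c$ lie above it, so that $a+c=m$. It suffices to find the $a$ smallest and the $c$ largest items in order. We need the following variant of the selection bound of Feige et al. (1994).

**Lemma 3.** *The $a\ge1$ smallest (or largest) of $N$ items can be found with error probability at most $\gamma<1/2$ using $O(N\log(a/\gamma))$ comparisons.*

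We sort small groups cheaply and confirm only consecutive pairs. One Check per item then filters for both ends of the order at once. Hoffmann et al. (2010) used sorted groups for a similar purpose against adversarial lies.

**Algorithm 1** (parameter $g\ge3$).

1. Split the items into $\lceil n/g\rceil$ groups of size at most $g$.
2. Sort each group with error $1/g$, and Check each consecutive pair with error $\delta/(8mg)$. If a Check disagrees, Sort that group again with error $\delta/(8m)$.
3. Use Lemma 3 to find the $a$ smallest of the groups' first items and the $c$ largest of their last items, each with error $\delta/4$.
4. Sort the union of the corresponding groups with error $\delta/4$. Return its $a$ smallest and $c$ largest items.

### B. Regime $m>n/\log n$

As in the sorting algorithm of Gu and Xu (2023), we locate items among random pivots and then confirm chains of consecutive items. The new difficulty is deciding when to stop locating an item. To pay only $B/C$, we must stop once its position is clearly away from $\mathcal K$. This requires accurate ranks for the pivots, and hence very few items misplaced by a long distance. We cannot afford a separate confirmation at each scale.

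The following search procedure solves this problem. It runs at capacity, and it detects earlier mistakes at no extra cost.

**Lemma 4.** *Let $b\to\infty$, and let $b-1$ sorted pivots define $b$ cells. There is a procedure GuardedSearch that makes at most $(1+o(1))(\log b)/C$ comparisons between an item $x$ and the pivots, and returns a cell or $\bot$, such that:*

1. *the probability of not returning the cell of $x$, averaged over the $b$ possible cells, is $O(\log^{-3}b)$;*
2. *if $x$ is below all pivots or above all pivots, it returns $\bot$ with probability at least $1-1/b$.*

The reason is that a search at capacity sees the two answers about equally often. An item outside the range of the pivots rarely produces such a sequence.

Fix an integer $h\ge1$, and set
$$b\triangleq\lfloor n^{1/(h+1)}\rfloor,\qquad\gamma\triangleq\frac\delta{5n},\qquad\Delta_j\triangleq b^{h-j+3}.$$
Given pivots $v_1<\dots<v_{b^h-1}$, put $v_0=-\infty$ and $v_{b^h}=+\infty$. The *cells of level $j$* are the intervals $(v_{sb^{h-j}},v_{(s+1)b^{h-j}})$ for $0\le s<b^j$. They form a $b$-ary tree with leaves at level $h$. To *rescue* an item is to Search for it among all pivots with error $\gamma$ and declare it *settled* in the resulting leaf.

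**Algorithm 2** (parameter $h$).

1. Choose $b^h-1$ distinct pivots uniformly at random, Sort them with error $\gamma$, and declare them settled. Place all other items in the root, and declare the root *open*.
2. For $j=1,\dots,h$:
   - (a) Move each unsettled item to a child of its current cell using GuardedSearch. Rescue it if the result is $\bot$.
   - (b) For each child of an open cell of level $j-1$, let $R$ be the number of items, including pivots, currently placed below it. Declare the child *open* if $j<h$ and $\operatorname{dist}(R,\mathcal K)\le2\Delta_j$, and *closed* otherwise.
   - (c) In each newly closed cell, Check every unsettled item against both end pivots with error $b^{-3}$. Rescue those reported outside. Split the rest into groups of size $b^2$, with at most one smaller group, and Sort each group with error $1/b$.
   - (d) For each such group $x_1,\dots,x_s$ in a cell $(v,v')$, Check the $s+1$ relations $v<x_1<\dots<x_s<v'$ with error $\gamma$ each. If all are confirmed, call the group a *certified chain* and settle its items in the cell. Otherwise rescue them all.
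3. Count the items in the closed cells to obtain their ranges of ranks. Sort each closed cell whose range meets $\mathcal K$: start from its longest certified chain, or from an empty list if there is none, and insert the other items by Search with error $\gamma$.

## V. Conclusion and Discussion

We have determined, to first order, the expected number of noisy comparisons needed for any set of order statistics when $\delta=o(1)$. The following questions are not covered by our results.

**Constant error probability.** For constant $\delta$, an algorithm can save a constant fraction of its cost by sometimes giving up at once. Formula (1) must then change.

**Fixed-length algorithms.** Theorem 1 applies to algorithms with a fixed budget, but our algorithms have variable length. We have not determined the range of $\delta$ in which a fixed budget attains (1).

**Other partial orders.** One may ask for an arrangement of the items consistent with an arbitrary prescribed partial order. Many outputs can then be correct, and the cost of confirmation depends on which one the algorithm chooses.

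## Appendix A. Detailed Proof of Theorem 1

Throughout, $\pi$ is uniform, $n$ is large, and we may assume $\mathsf E[M]\le B/C+nL/D$. Both regimes use the following bound.

**Proposition 1.** *For every $\epsilon>0$ there is $\alpha>0$, depending only on $\epsilon$ and $p$, with the following property. Let $N\ge1/\alpha$ and $0<\gamma\le\alpha$, and let $f$ be a $k$-sensitive function of the order of $N$ items. Suppose that, on a uniformly random order, an algorithm answers correctly with probability at least $1-\alpha$ and wrongly with probability at most $\gamma$. Then its expected number of comparisons is at least*
$$(1-\epsilon)\frac ND\log\frac{\min\{k,N-k\}}\gamma.$$

### A. Regime 1: $m\le n/\log n$

We have $B\le m\log n+m\le2n=o(nL)$. Let $a$ ranks lie below the largest block and $c$ above it.

If $a\ge m/2$, then $a\in\mathcal K$, and the answer for this rank is $a$-sensitive. Otherwise $c>m/2$ and $n-c+1\in\mathcal K$. For $\mathsf{SEL}_{\mathcal K}$, the answer for this rank is $(n-c)$-sensitive. For $\mathsf{PART}_{\mathcal K}$, we have $c\ge2$ and the answer is $(n-c+1)$-sensitive.

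In every case the algorithm computes a $k$-sensitive function with $\min\{k,n-k\}\ge m/4$. Proposition 1 with $\gamma=\delta$ gives $\mathsf E[M]\ge(1-o(1))nL/D$, as required.

#### 1) Proof of Proposition 1

We take $\epsilon\le1/10$ and prove the bound with $9\epsilon$ in place of $\epsilon$. By reversing the order, assume $\kappa\triangleq k/N\le1/2$. Put $L_0\triangleq\log(k/\gamma)\ge\log(1/\alpha)$. We may assume $\mathsf E[M]\le NL_0/D$.

If $\kappa\le3\epsilon$, use the single pair
$$(\mathcal S,\mathcal T)=([4\epsilon,1],\,[0,\epsilon\kappa]).$$
If $\kappa>3\epsilon$, use the two pairs
$$([\kappa+2\epsilon,1],\,[\kappa-2\epsilon,\kappa-\epsilon])\qquad\text{and}\qquad([0,\kappa-2\epsilon],\,[\kappa+\epsilon,\kappa+2\epsilon]).$$
In both cases $N|\mathcal T|\ge\epsilon k$, and the intervals $\mathcal S$ have total length $1-4\epsilon$.

Fix one pair. By Chebyshev's inequality, the $k$th and $(k+1)$st smallest values lie in $(\kappa-\epsilon,\kappa+\epsilon)$ except with probability $1/(2\epsilon^2N)$. By Markov's inequality, $[0,\epsilon\kappa]$ contains $k$ or more values with probability at most $\epsilon$. Lemma 1 with $\theta=\gamma L_0^2$ therefore gives, for small enough $\alpha$,
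$$\mathsf P(\mathcal W)\le\alpha+\epsilon+\frac1{2\epsilon^2N}+\sqrt{\alpha+\frac{2+2L_0/D}{L_0^2}}\le2\epsilon.$$
The threshold in the definition of $\mathcal W$ is at least $L_1\triangleq L_0+\log\epsilon-2\log L_0$, which is positive for small $\alpha$. Also $\mathsf E[\max\{-\Lambda,0\}]\le\mathsf E[e^{-\Lambda}]\le1$. Hence
$$\mathsf E\big[\Lambda\,\mathbf 1\{X_J\in\mathcal S\}\big]\ge(|\mathcal S|-2\epsilon)L_1-1.\tag{2}$$

Given $(\mathbf X,J,U)$, a comparison affects $\Lambda$ only if it involves $J$ and an item with value between $X_J$ and $U$. Each such comparison adds a bounded increment with conditional mean $D$.

Let $M_{\mathcal S}$ count the comparisons $\{i,j\}$ in which $X_i\in\mathcal S$ and $X_j$ lies strictly between $X_i$ and the end of $\mathcal T$ farthest from $\mathcal S$. At most one item of a comparison can play the role of $i$. Optional stopping and averaging over $J$ show that the left side of (2) is at most $D\,\mathsf E[M_{\mathcal S}]/N$.

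When there are two pairs, no comparison is counted for both. The first requires its larger value to be at least $\kappa+2\epsilon$, and the second requires that value to be below $\kappa+2\epsilon$. Summing (2) over the pairs gives, for small enough $\alpha$,
$$\frac{D\,\mathsf E[M]}N\ge(1-8\epsilon)L_1-2\ge(1-9\epsilon)L_0.\qquad\blacksquare$$

#### 2) Proof of Lemma 1

Put $\rho\triangleq\theta/(N|\mathcal T|)$. For values $\mathbf x$ and a finite transcript $\tau$, let $\mathbf x^{i\to y}$ be $\mathbf x$ with $x_i$ replaced by $y$, and let $\ell_i(y)\triangleq P(\tau\mid\mathbf x^{i\to y})>0$. Define
$$V_i(\mathbf x,\tau)\triangleq\mathbf 1\{x_i\in\mathcal T\}\int_{\mathcal S}\frac{\rho\,\ell_i(y)}{\ell_i(x_i)}\,\mathbf 1\{\rho\,\ell_i(y)\le\ell_i(x_i)\}\,dy,\qquad V\triangleq\sum_iV_i.$$
Each $V_i$ lies in $[0,1]$. For fixed $\tau$, it depends only on $x_i$ and the values of the items compared with $i$, since all other factors cancel. If $d_i$ is the number of comparisons involving $i$, it follows that
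$$V(\mathbf X',T)\le V(\mathbf X,T)+d_J+1.\tag{3}$$

For every nonnegative function $\phi$,
$$\mathsf E[V(\mathbf X,T)\,\phi(\mathbf X,T)]=\theta\,\mathsf E[\mathbf 1_{\mathcal W}\,\phi(\mathbf X',T)].\tag{4}$$
Indeed, given the seed, both sides equal
$$\rho\sum_i\sum_\tau\int d\mathbf x_{-i}\int_{\mathcal S}dy\int_{\mathcal T}du\ \ell_i(y)\,\mathbf 1\{\rho\,\ell_i(y)\le\ell_i(u)\}\,\phi(\mathbf x^{i\to u},\tau).$$
Taking $\phi=1$ gives $\mathsf E[V(\mathbf X,T)]\le\theta$. So $A\triangleq V(\mathbf X,T)+d_J+2$ satisfies $\mathsf E[A]\le\theta+2\,\mathsf E[M]/N+2$.

Now take
$$\phi(\mathbf x,\tau)=\frac{\mathbf 1\{\tau\text{ gives a wrong answer for }\mathbf x\}}{1+V(\mathbf x,\tau)}.$$
The left side of (4) is then at most $\gamma$. On $\mathcal W\cap\mathcal G$, the move takes item $J$ across the cut between ranks $k$ and $k+1$. The answer is correct for $\mathbf X$, so it is wrong for $\mathbf X'$. By (3) and (4),
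$$\gamma\ge\theta\,\mathsf E[\mathbf 1_{\mathcal W\cap\mathcal G}/A].$$
The Cauchy–Schwarz inequality gives $\mathsf P(\mathcal W\cap\mathcal G)^2\le\mathsf E[\mathbf 1_{\mathcal W\cap\mathcal G}/A]\,\mathsf E[A]\le(\gamma/\theta)\,\mathsf E[A]$. $\blacksquare$

### B. Regime 2: $m>n/\log n$

Here $L\ge\log n-\log\log n$. Put $\lambda\triangleq\lceil\log n\rceil$.

**Lemma 5.** *The ranks can be partitioned into intervals, called zones, of sizes $N_z\ge\lambda$ such that:*

1. *each zone $z$ has a marked rank $k_z\in\mathcal K$, with at least $N_z/(2\lambda^2)$ of its ranks on each side of the cut between $k_z$ and $k_z+1$;*
2. $\sum_zN_z\log(n/N_z)\ge B-O(n\log\log n)$.

Write $M=M_{\rm int}+M_{\rm ext}$ for the numbers of internal and external comparisons.

**Proposition 2.** $\mathsf E[M_{\rm int}]\ge(1-o(1))nL/D$.

**Proposition 3.** $\mathsf E[M_{\rm ext}]\ge B/C-o(nL)$.

Adding these bounds proves Theorem 1 in this regime.

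#### 1) Proof of Propositions

Let $\mathbf Z$ record the zone of every item. Given $\mathbf Z$, the orders inside the zones are independent and uniform. They remain independent given $(\mathbf Z,T)$, because the likelihood factors over the zones.

The algorithm's *answer for zone $z$* is its answer for rank $k_z$, intersected with the zone in the case of $\mathsf{PART}_{\mathcal K}$. Given $\mathbf Z$, the correct answer is a function of the order inside the zone, and it is sensitive at the marked cut.

*Proof of Proposition 2.* Let $E_z$ be the probability, given $(\mathbf Z,T)$, that the answer for zone $z$ is wrong. Put $\Gamma\triangleq\sum_zE_z$. By conditional independence,
$$\delta\ge\mathsf E\Big[1-\prod_z(1-E_z)\Big]\ge\mathsf E[1-e^{-\Gamma}]\ge\tfrac12\,\mathsf E[\min\{\Gamma,1\}].$$
Thus $\mathsf P(\Gamma>1)\le2\delta$, and the positive numbers
$$\gamma_z\triangleq\mathsf E[E_z\mathbf 1\{\Gamma\le1\}]+\delta N_z/n$$
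sum to at most $3\delta$.

For each $z$, define an algorithm on $N_z$ items as follows. It samples $\mathbf Z$ and the orders of the other zones, identifies its own items with those of zone $z$, and simulates the given algorithm. It makes real comparisons only inside zone $z$. At the end it computes $\Gamma$ from $(\mathbf Z,T)$. It abstains if $\Gamma>1$, and otherwise returns the answer for zone $z$.

This algorithm is correct with probability at least $1-3\delta$ and wrong with probability at most $\gamma_z$. For fixed $\epsilon$ and large $n$, Proposition 1 therefore applies to every zone. By the log-sum inequality,
$$\mathsf E[M_{\rm int}]\ge\frac{1-\epsilon}D\sum_zN_z\log\frac{N_z}{2\lambda^2\gamma_z}\ge\frac{(1-\epsilon)n}D\log\frac n{6\lambda^2\delta}.$$
The last logarithm is $(1-o(1))L$, and $\epsilon$ is arbitrary. $\blacksquare$

*Proof of Proposition 3.* If $L\ge\log^2n$, then $B\le n\log n=o(nL)$ and there is nothing to prove. So assume $L<\log^2n$, which gives $\mathsf E[M]=O(n\lambda^2)$. Consider the graph on the items whose edges are the internal comparisons.

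**Lemma 6.** *Choose a largest component of this graph in each zone. The expected number of items outside the chosen components is at most $2\delta n$.*

Generate $\pi$ from $\mathbf Z$ and an independent uniform order of all items, used to order the items inside each zone. Let $\Omega$ consist of this auxiliary order and the seed, so that $\Omega$ is independent of $\mathbf Z$. Let $F_t$ indicate that the $t$th comparison is internal, and let $Y_t$ be its answer. Set both to zero for $t>M$.

By Lemma 5,
$$\mathsf H(\mathbf Z)=\log\frac{n!}{\prod_zN_z!}\ge\sum_zN_z\log\frac n{N_z}-n\ge B-O(n\log\log n).$$
The triple $(\Omega,\mathbf F,\mathbf Y)$ determines the graph. Given the graph, we can encode $\mathbf Z$ by naming one item of the chosen component of each zone, followed by the zone of every item outside these components. This is a prefix code over an alphabet of size $n$, with expected length at most $n/\lambda+2\delta n$. Therefore
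$$\mathsf I(\mathbf Z;\mathbf F,\mathbf Y\mid\Omega)\ge B-O(n\log\log n)-2\delta n\log n.\tag{5}$$

We bound the same quantity from above by the chain rule, revealing $F_t$ before $Y_t$. An internal answer is a noisy copy of a bit determined by $\Omega$ and the past, so it contributes nothing. An external answer contributes at most $C$. The answers thus contribute at most $C\,\mathsf E[M_{\rm ext}]$.

For the flags, let $\beta_t$ be the conditional probability, given $\Omega$ and the past, that comparison $t$ is internal and merges two components of the current graph. If the two items are already connected, then $F_t$ is determined and $\beta_t=0$. Otherwise $F_t$ equals one with probability $\beta_t$. In either case, its conditional entropy is at most
$$\beta_t\log\lambda^3+\mathbf 1\{t\le M\}\log\frac1{1-\lambda^{-3}}.$$
There are fewer than $n$ merges, so $\sum_t\mathsf E[\beta_t]\le n$. The flags contribute at most $3n\log\lambda+2\lambda^{-3}\mathsf E[M]=O(n\log\log n)$. Together with (5), this gives $C\,\mathsf E[M_{\rm ext}]\ge B-o(n\log n)$. $\blacksquare$

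#### 2) Proof of Lemmas

*Proof of Lemma 5.* Put $\nu\triangleq\lceil n/\lambda^2\rceil$. The set $\mathcal K$ meets $[\nu,n-\nu]$, since otherwise $m<2\nu<n/\log n$. Let $k^*$ be its largest element in this interval.

Start with $a=0$, and maintain $a\le k^*-\nu$. Let $k$ be the least element of $\mathcal K$ with $k\ge a+\lambda$. It exists and is at most $k^*$. Put $a'\triangleq k+\lceil(k-a)/\lambda^2\rceil$.

- If $a'\le k^*-\nu$, make $(a,a']$ a zone with marked rank $k$, and continue from $a'$.
- Otherwise, make $(a,n]$ the last zone, with marked rank $k^*$. In this case $k>k^*-2\nu$.

A zone of the first kind satisfies $\lambda\le N_z\le2(k-a)$. The last zone has at least $\nu$ ranks on each side of its cut. This proves the size bound and part 1.

For part 2, consider the block and the zone of a uniformly random rank. Then
$$B-\sum_zN_z\log\frac n{N_z}=n\big(\mathsf H(\text{block})-\mathsf H(\text{zone})\big)\le\sum_zN_z\,\mathsf H(\text{block}\mid\text{zone}=z).$$
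In every zone, the run $[a+\lambda,k)$ lies in a single block. So does the run $(k^*,n-\nu]$ in the last zone. Let $e_z$ count the other ranks of the zone. Then $e_z\le\lambda+3\nu$ for the last zone, and $e_z\le\lambda+1+N_z/\lambda^2$ for the others.

The summand for zone $z$ is at most both $N_z\log N_z$ and $N_z\log3+e_z\log n$. Use the first bound when $N_z\le\lambda^3$ and the second otherwise. The total is $O(n\log\lambda)$. $\blacksquare$

*Proof of Lemma 6.* Fix a zone $z$. Let $\mathcal U$ be the event that the items of ranks $k_z$ and $k_z+1$ lie in different components. On $\mathcal U$, these two items were never compared. Exchanging them preserves $\mathbf Z$ and the probability of the transcript, but changes the correct answer. This pairs up the outcomes in $\mathcal U$, and the algorithm errs on at least one outcome of each pair. Hence $\mathsf P(\mathcal U)\le2\delta$.

Given $(\mathbf Z,T)$, the likelihood depends only on the orders inside the components. The components of the zone are therefore interleaved uniformly at random. If their sizes are $s_1\ge s_2\ge\cdots$, then
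$$\mathsf P(\mathcal U^c\mid\mathbf Z,T)=\sum_i\frac{s_i(s_i-1)}{N_z(N_z-1)}\le\frac{s_1}{N_z}.$$
Thus $\mathsf E[N_z-s_1]\le2\delta N_z$. Sum over $z$. $\blacksquare$

## Appendix B. Detailed Proof of Theorem 2

We analyze the algorithms for fixed $g$ and $h$. The $o(\cdot)$ terms may depend on these parameters, but the constants in $O(\cdot)$ do not. Theorem 2 follows from Propositions 4 and 5 by letting $g$ and $h$ grow sufficiently slowly.

### A. Regime 1: $m\le n/\log n$

**Proposition 4.** *Algorithm 1 errs with probability at most $\delta$, and $\mathsf E[M\mid\pi]\le(1+O(1/g)+o(1))\,nL/D$ for every $\pi$.*

*Proof.* ***Error analysis.*** A group leaves Step 2 in the wrong order only if one of its Checks or its second Sort errs. This has probability at most $\delta/(4m)$. At most $m$ groups contain one of the $a$ smallest or $c$ largest items. With probability at least $1-\delta$, all of these groups are sorted correctly and Steps 3 and 4 make no error.

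On this event, consider a group containing one of the $a$ smallest items. Its first item is among the $a$ smallest overall, and hence among the $a$ smallest first items. So the group is kept in Step 3. The same holds for the $c$ largest items, and Step 4 returns the correct lists.

***Query analysis.*** The first Sorts cost $O(n\log g)$, and the Checks cost at most $nL/D+O(n\log g)$ in expectation. A group is sorted again with probability at most $1/g+\delta$, which adds $(1/g+\delta)\,O(n(L+\log g))$. Step 3 costs $O(nL/g)$. Step 4 costs $O(mg(L+\log g))=o(nL)$. Since $L\to\infty$, the bound follows. $\blacksquare$

*Proof of Lemma 3.* If $a/\gamma\ge N^{1/3}$, Sort all the items. Otherwise, split them into at most $\lceil\sqrt N\rceil$ groups of size at most $\lceil\sqrt N\rceil$, and run Min on each with error $\gamma/(3a)$. Sort the reported minima. Then Sort the union of the $a$ groups with the smallest reported minima. Use error $\gamma/3$ for each Sort.

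At most $a$ groups contain a wanted item, so correctness follows as in Proposition 4. The calls to Min cost $O(N\log(a/\gamma))$, and the Sorts cost $O(N^{5/6}\log N)$. $\blacksquare$

### B. Regime 2: $m>n/\log n$

Here $\log(1/\gamma)=(1+o(1))L$ and $\log b=O(L/h)$.

**Proposition 5.** *Algorithm 2 errs with probability at most $\delta$, and $\mathsf E[M\mid\pi]\le B/C+(1+O(1/h)+o(1))\,nL/D$ for every $\pi$.*

*Proof.* ***Error analysis.*** Call a subroutine call *critical* if its error parameter is $\gamma$. The critical calls are one Sort, at most $n$ rescues, at most $2n$ Checks and at most $n$ insertions. With probability at least $1-5n\gamma=1-\delta$, none errs.

In that case every item is settled in a cell that contains it. The closed cells and the pivots between them partition the items, so Step 3 computes their ranks exactly. It also sorts every cell containing a requested rank. This solves both tasks.

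***Query analysis.*** Step 1 costs $O(b^hL)=o(nL)$. Each item enters Step 2(c) at most once, so that step costs $O(n\log b)=O(nL/h)$ in expectation. There are at most $n/b^2+b^h=o(n)$ groups. Step 2(d) therefore makes at most $(1+o(1))n$ Checks, at expected cost at most $(1+o(1))nL/D$.

It remains to bound the guarded searches, rescues and insertions. Together they cost $O(nL)$ on every run, so we may discard events of probability $o(1)$. These include the event that a critical call errs.

*Cell sizes.* The probability that some leaf contains more than $3b\log n$ items is at most
$$n\exp\big(-3b(b^h-1)(\log n)/n\big)=o(1).$$
Condition on correctly sorted pivots for which this does not happen. Every cell of level $j$ then contains at most $w_j\triangleq4b^{h-j+1}\log n$ items.

*Paths.* For each non-pivot item, generate in advance the path obtained by running GuardedSearch from the root for $h$ levels, stopping at $\bot$. These paths are independent, and the algorithm follows an initial part of each. Call an item *regular* if its path reaches its true leaf. By Lemma 4(1), summing over the first level at which a path fails, the expected number of irregular items is at most
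$$\sum_{j=1}^hb^jw_j\,O(\log^{-3}b)=o(n).$$

*Rescues.* If no critical call errs, an item is rescued only in one of four cases.

- It is irregular.
- One of its Checks in Step 2(c) errs. This affects at most $2nb^{-3}$ items in expectation.
- Its group contains an item from outside the cell. At most $nb^{-3}$ such items pass Step 2(c) in expectation, and each affects at most $b^2$ items.
- Its group is sorted wrongly. This affects at most $n/b$ items in expectation.

The expected cost of all rescues is therefore $o(nL)$.

*Rank estimates.* Fix a level $j$ and a pivot $v$ bounding a cell of that level. Say that an item *crosses* $v$ if its path reaches a cell of level $j$ on the wrong side of $v$.

Suppose the path of a crossing item first goes wrong at level $i\le j$. Its true cell of level $i-1$ contains both the item and the cell it reaches, so it contains $v$. At most $w_{i-1}$ items lie in that cell. Moreover, the item is outside its current cell during each of the next $j-i$ searches. By Lemma 4(2), it survives them with probability at most $b^{-(j-i)}$. The expected number of crossing items is thus at most
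$$\sum_{i=1}^jw_{i-1}b^{-(j-i)}=j\,w_{j-1}.$$
By the Chernoff bound, the number exceeds $2hw_{j-1}$ with probability at most $e^{-hw_{j-1}/3}$. A union bound over the at most $hn$ pairs $(j,v)$ lets us assume that this never happens.

Settled items are placed correctly, so the estimate $R$ in Step 2(b) is affected only by items crossing the lower end of the cell. Every true rank in the cell therefore differs from $R$ by at most $2hw_{j-1}+w_j\le\Delta_j$, for large $n$. This has two consequences.

- (i) A cell closed at a level $j<h$ contains no rank of $\mathcal K$.
- (ii) Every rank in an open cell of level $j\ge1$ is within $3\Delta_j$ of $\mathcal K$.

*Insertions.* By (i), Step 3 sorts only leaves. A leaf has fewer than $b^2$ items, so only its one short group can be certified. All of its other items were rescued. There are thus no more insertions than rescues, and their expected cost is $o(nL)$.

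*Guarded searches.* Irregular items contribute $o(nL)$ in expectation. For an item $x$, put $d(x)\triangleq\max\{1,\operatorname{dist}(\pi(x),\mathcal K)\}$. By (ii), a regular item takes part in search number $j+1\ge2$ only if
$$d(x)\le3\Delta_j\le3nb^{2-j}.$$
So it takes part in at most $\log_b(n/d(x))+4$ searches.

The $i$th rank of a block of size $s$ has $d\ge\min\{i,s+1-i\}\ge i(s+1-i)/s$. The product of $d$ over the block is therefore at least $(s!)^2/s^s\ge(s/e^2)^s$. Hence $\sum_x\log(n/d(x))\le B+2n$. By Lemma 4, the regular items cost at most
$$(1+o(1))\,\frac{B+2n+4n\log b}C\le\frac BC+O\Big(\frac{nL}h\Big)+o(nL).$$
Adding the contributions proves the proposition. $\blacksquare$

*Proof of Lemma 4.* With $u=1-2p$,
$$D_{\mathsf{KL}}(\tfrac12\|p)=\sum_{i\ge1}\frac{u^{2i}}{2i}>\sum_{i\ge1}\frac{u^{2i}}{2i(2i-1)}=C.$$
So we can fix $\eta\in(0,\frac12-p)$ with $D_{\mathsf{KL}}(\frac12-\eta\|p)\ge C$. Put $t\triangleq\lceil(\log b)/C+(\log b)^{3/4}\rceil$.

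The procedure begins with a multiplicative-weights search that produces a short list, as in Emamjomeh-Zadeh, Kempe and Singhal (2016) and Dereniowski, Łukasiewicz and Uznański (2025). Give every cell weight one, and repeat the following $t$ times.

1. Choose the leftmost unlisted cell that has at most half of the total weight on each side. Add it to the list and set its weight to zero.
2. Compare $x$ with a fixed pivot bounding that cell.
3. Multiply the weights of the cells consistent with the answer by $2(1-p)$, and the other weights by $2p$.

Call the answer sequence $\mathbf y$ *balanced* if the fraction of answers "$x$ is smaller" is within $\eta$ of $1/2$. If it is not balanced, return $\bot$. Otherwise, Search with error $t^{-3}$ among the at most $2t$ pivots bounding listed cells. Return the cell found if it is listed, and $\bot$ if not. The total cost is $t+O(\log t)=(1+o(1))(\log b)/C$.

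If $x$ is below all pivots or above all pivots, the true answers are all equal. A balanced sequence then requires at least $(\frac12-\eta)t$ flips. By the Chernoff bound, this has probability at most $e^{-tC}\le1/b$, which proves part 2.

For part 1, let the true cell $c$ be uniform. Call the noise *typical* if the number of flips among the $t$ answers is within $t^{2/3}$ of $pt$. This fails with probability at most $2e^{-2t^{1/3}}$. For typical noise, $\log(2^tP(\mathbf y\mid c))=tC\pm O(t^{2/3})$, so for large $b$,
$$b<2^tP(\mathbf y\mid c)\le b\,e^{o(t)}.\tag{6}$$

The total weight never increases, because each side of the chosen cell holds at most half of it. If $c$ were never listed, its final weight would be $2^tP(\mathbf y\mid c)$, which by (6) exceeds the initial total $b$. So $c$ is listed whenever the noise is typical.

By Hoeffding's inequality, at most $2^{t+1}e^{-2\eta^2t}$ sequences are unbalanced, and each determines a list of $t$ cells. By (6), the probability that the noise is typical and the answers are unbalanced is at most
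$$2^{t+1}e^{-2\eta^2t}\cdot t\cdot\frac1b\cdot2^{-t}b\,e^{o(t)}=e^{-\Omega(t)}.$$
Including the error of the final Search, the procedure fails to return $c$ with probability $O(t^{-3})=O(\log^{-3}b)$. $\blacksquare$
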